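\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbE}{{\mathbb{E}}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem*{t1}{Theorem 1}
\newtheorem*{t2}{Theorem 2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Lee--Yang Zeros of Long-Range Chains]{On the Density of Lee--Yang Zeros\\
for Long-Range Ising Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that the limiting distribution of the Lee--Yang zeros of
Dyson's Ising chain has a density, positive almost everywhere on a single arc, at
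every positive temperature and for every decay exponent.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

In 1952, Lee and Yang \cite{LY} placed the zeros of the partition function of an
Ising ferromagnet on the unit circle, and expressed the thermodynamics in terms of
their limiting density. It is easy to see that there is a limiting measure. That
this measure has a density, and that its support is one arc, is conjectured but has
seldom been proved; see Jiang--Newman \cite[Section~1]{JN} and Chio et al.\
\cite[Section~1.3]{CHJR}. Lee and Yang computed the density for the nearest neighbor
chain, and other chains of finite range can be studied through their transfer
matrices. A density is also known to exist on $\bbZ^d$ at very low temperature, by
Biskup et al.\ \cite{BBCKK}, and on the diamond hierarchical lattice, by
Bleher--Lyubich--Roeder \cite{BLR}. On the Cayley tree there is none \cite{CHJR}.

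We settle the question for Dyson's chain, in which spins at distance $r$ have
coupling $\beta r^{-s}$, with $s>1$. This model has a phase transition if
$s\leq 2$ \cite{Dy,FS}. The edge of its zero distribution was studied numerically by
Glumac--Uzelac \cite{GU}, but we know of no published proof that a density exists at
all temperatures, for any value of $s$.

We absorb $\beta$ into the coupling, and assume only that
\begin{equation} \label{1.1}
\begin{gathered}
J(1)\geq J(2)\geq\cdots\geq 0,\qquad J(1)>0,\\
J(r)=O(r^{-s})\quad\text{for some } s>1.
\end{gathered}
\end{equation}
Let $d(u,v)$ be the distance on the ring $\bbZ/n\bbZ$. For spins $\sigma_u=\pm1$ on
the ring, set
\[
H_n(\sigma)=\sum_{\{u,v\}}J(d(u,v))\,\sigma_u\sigma_v,\qquad
Z_n(h)=\sum_\sigma e^{H_n(\sigma)+h\sum_u\sigma_u},
\]
where the first sum is over unordered pairs of distinct sites. Then $e^{-nh}Z_n(h)$
is a polynomial of degree $n$ in $z=e^{-2h}$, with all its zeros on $\abs{z}=1$. Since
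$n^{-1}\log Z_n(h)$ converges for real $h$, the normalized zero counting measures
converge weakly to a probability measure $\mu$, the \emph{Lee--Yang measure}. Free
boundary conditions give the same $\mu$. Let $\hat J=\sum_{r\geq1}J(r)$. For
$\Real h>0$, the pressure and the magnetization are
\begin{align}
p(h)&=\hat J+h+\int\log(1-ze^{-it})\,d\mu(t), \label{1.2}\\
m(h)&=p'(h)=\int\frac{e^{it}+z}{e^{it}-z}\,d\mu(t). \label{1.3}
\end{align}
We identify the circle with $[0,2\pi)$ and write $N(\theta)=\mu([0,\theta])$.

\begin{t1} Suppose \eqref{1.1} holds. Then $\mu$ is purely absolutely continuous,
and its support is a single arc $[\theta_c,2\pi-\theta_c]$ with $0\leq\theta_c<\pi$.
For some $c>0$, its density obeys
\[
\frac{d\mu}{d\theta}\geq c\,\sin(\pi N(\theta))>0
\]
almost everywhere on this arc. On each compact subinterval of
$(\theta_c,2\pi-\theta_c)$, the density lies in $L^q$ for some $q>1$.
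\end{t1}

All of this follows from one inequality between $p$ and $m$. Throughout, $C$ denotes
absolute constants and $C_J$ denotes constants that depend only on $J$. Both may
change from line to line.

\begin{t2} Suppose \eqref{1.1} holds. Then for $0<\Real h\leq 1$,
\begin{equation} \label{1.4}
(1+\abs{m(h)})\,\abs{\sin(\Ima p(h))}\leq C_J\Real m(h).
\end{equation}
\end{t2}

{\it Remarks.} 1. No restriction is placed on the temperature. In particular, the
critical point and the borderline case $s=2$ are covered.

2. We do not prove that the density is continuous. The argument is one-dimensional,
and it does not decide the conjecture for the nearest neighbor model on $\bbZ^d$,
$d\geq2$.

\medskip
The idea is to compare rings with $n$ and $n-1$ sites. We show that, at each zero of
$Z_n$, the derivative $Z_{n-1}'$ is bounded by a constant times $\abs{Z_n'}$. This
makes $e^{-p}m$ essentially the Cauchy transform of a real measure dominated by
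$\mu$. By a principle of Poltoratski \cite{Po}, the ratio $e^{-p}$ of the two
transforms should then be real on the singular part of $\mu$, whereas its argument is
$\pi N(\theta)$. Because our bounds are uniform, we will not need his theorem.

Section~\ref{s2} deduces Theorem~1 from Theorem~2. Section~\ref{s3} collects
inequalities among the spin correlations at a zero of $Z_n$, and Section~\ref{s4},
which contains the main estimate, bounds their growth with distance. Theorem~2 is
proved in Section~\ref{s5}. Section~\ref{s6} removes the monotonicity assumption when
$J$ decays quickly.

\bigskip
\section{Proof of Theorem~1, Given Theorem~2} \label{s2}

Both $m$ and $\abs{\sin(\Ima p)}$ depend only on $z$, and here we view them as
functions of $z$.

We first rule out atoms. Suppose $\mu(\{\theta\})=\kappa>0$. Fix $\abs{\alpha}<\pi/2$,
let $z=e^{i\theta}(1-\varepsilon e^{i\alpha})$, and take $\varepsilon\downarrow0$. By
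dominated convergence in \eqref{1.2} and \eqref{1.3},
\[
\varepsilon m\to2\kappa e^{-i\alpha},\qquad \Ima p\to b+\kappa\alpha,
\]
with $b$ independent of $\alpha$. So \eqref{1.4} gives
$\abs{\sin(b+\kappa\alpha)}\leq C_J\cos\alpha$. Letting $\alpha\to\pm\pi/2$, we find
that $b\pm\kappa\pi/2\in\pi\bbZ$, and hence $\kappa=1$. But the coefficient of $z$ in
$e^{-nh}Z_n$, which comes from flipping one spin, shows that
\[
\int e^{-it}\,d\mu(t)=-e^{-4\hat J}.
\]
This has modulus less than one, so $\mu$ is not a point mass. Thus there are no
atoms.

The measure $\mu$ is invariant under $t\mapsto2\pi-t$, because $Z_n$ is even. Since
$N$ is continuous, the set where $0<N<1$ is therefore an interval
$(\theta_c,2\pi-\theta_c)$, and its complement has $\mu$-measure zero. Now
\[
\arg(1-e^{i(\theta-t)})=\tfrac12(\theta-t)-\tfrac{\pi}{2}\operatorname{sgn}(\theta-t)
\]
and $\int t\,d\mu=\pi$. Taking $\Ima h\to-\theta/2$ in \eqref{1.2} and using bounded
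convergence, we obtain $\Ima p\to-\pi N(\theta)$. Hence
\begin{equation} \label{2.1}
\abs{\sin(\Ima p)}\to\sin(\pi N(\theta))
\end{equation}
as $z\to e^{i\theta}$ in any manner from inside the disk.

Let $I$ and $I'$ be compact subintervals of $(\theta_c,2\pi-\theta_c)$, with $I$ in the
interior of $I'$. By \eqref{1.4} and \eqref{2.1}, there are $\rho_0<1$ and
$\phi<\pi/2$ such that
\[
\abs{\arg m(\rho e^{i\theta})}\leq\phi\qquad\text{for }\rho_0<\rho<1,\ \theta\in I'.
\]
Choose $q>1$ with $q\phi<\pi/2$. The function $\Real(m^q)$ is harmonic in the disk, and
it is at least $\cos(q\phi)\abs{m}^q$ in the region above. Fix $\rho_1\in(\rho_0,1)$ and
a point $z_0$ of the domain
\[
\Omega=\{\rho e^{i\theta}\mid\rho_1<\rho<1,\ \theta\in\operatorname{int}I'\}.
\]
On the arc $I$, the harmonic measure of $\Omega$ at $z_0$ dominates a positive multiple
of $d\theta$. So there is a constant $M$ such that, for $\rho$ near $1$,
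\[
\int_I\abs{m(\rho e^{i\theta})}^q\,d\theta\leq M\Real\bigl(m(\rho z_0)^q\bigr).
\]
The right side stays bounded as $\rho\uparrow1$. Since $\mu$ is the weak limit of
$\Real m(\rho e^{i\theta})\,d\theta/2\pi$, it has an $L^q$ density on the interior of
$I$. As $I$ is arbitrary, $\mu$ is absolutely continuous.

Finally, the density is almost everywhere the radial limit of $\Real m/2\pi$. So
\eqref{1.4} and \eqref{2.1} give the lower bound, which also identifies the support.
\qed

\bigskip
\section{Correlations at a Zero} \label{s3}

A real polynomial is \emph{stable} if it does not vanish when all its variables lie in
the open upper half-plane. It is \emph{multiaffine} if it has degree at most one in
each variable. Let $\calL$ be the class of locally uniform limits of real stable
polynomials. By Hurwitz's theorem, a nonzero polynomial in $\calL$ is stable. We use
three standard facts; see \cite{Wa} for a survey.

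\begin{itemize}
\item[(F1)] $\calL$ is closed under partial differentiation, under substitutions
$x\mapsto Ax+b$ with $b$ real and $A$ a matrix with nonnegative entries, and under
taking the multiaffine part of the Taylor series at the origin \cite{COSW,BB}.

\item[(F2)] $\calL$ is closed under $1-t\partial_u\partial_v$ for $t\geq0$ \cite{LS}.
Applying these operators to $\prod_u\cos x_u$, with $t=\tanh K_{uv}$, gives the
Lee--Yang theorem in the following form: if all $K_{uv}\geq0$, then
\[
\sum_\sigma\exp\Bigl(\sum_{\{u,v\}}K_{uv}\sigma_u\sigma_v+i\sum_ux_u\sigma_u\Bigr)
\in\calL.
\]

\item[(F3)] If $P$ is real, stable and multiaffine, then
$\partial_jP\,\partial_kP\geq P\,\partial_j\partial_kP$ at every real point \cite{Br}.
\end{itemize}

Call a real stable multiaffine polynomial $P=\sum_Ic_I\prod_{j\in I}x_j$
\emph{normalized} if $c_\emptyset=0$ and $c_j=1$ for every $j$. For distinct indices,
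put
\[
\Delta_P(j;k,l)=c_{jk}c_{jl}-c_{jkl}.
\]
Part (c) of the next lemma is a coefficient bound of Sz\'asz type; compare
\cite[Lemma~5.4]{BB}.

\begin{lemma} \label{L3.1} Let $P$ be normalized.

{\rm(a)} $(c_{jk}+c_{jl}-c_{kl})^2\leq4\Delta_P(j;k,l)$.

{\rm(b)} Fix an index $l$ and $F\in\bbR$. If $c_{I\cup\{l\}}$ is replaced by
$c_{I\cup\{l\}}-Fc_I$ for all $I\not\ni l$, the new polynomial is normalized, and
$\Delta_P(j;\cdot\,,\cdot)$ is unchanged for $j\neq l$.

{\rm(c)} Let the variables be $x_0,\dots,x_k$. Suppose that $\omega_j>0$,
$\abs{c_{0j}}\leq\omega_j$ and $\Delta_P(0;j,l)\leq\omega_j\omega_l$ for
$1\leq j,l\leq k$, $j\neq l$. Then
\[
\abs{c_{01\dots k}}\leq(ek)^{k/2}\,\omega_1\cdots\omega_k.
\]

{\rm(d)} Let the variables be $x_0,\dots,x_3$, and let $\varepsilon>0$. Suppose that
$\abs{c_{01}},\abs{c_{02}}\leq\varepsilon$ and that
$\Delta_P(0;j,l)\leq\varepsilon^2$ for all $j,l$. Then
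$\abs{c_{12}}\leq4\varepsilon$ and $\Delta_P(1;2,3)\leq C\varepsilon^2$.
\end{lemma}

\begin{proof} (a) Apply (F3) to the pair $k,l$, at the point where $x_j=t$ and the
other variables vanish. It says that
\[
1+(c_{jk}+c_{jl}-c_{kl})\,t+\Delta_P(j;k,l)\,t^2\geq0\qquad\text{for all }t\in\bbR.
\]

(b) The new polynomial is obtained by substituting $x_l/(1-Fx_l)$ for $x_l$ and
multiplying by $1-Fx_l$. The substitution preserves the upper half-plane. The other
assertions are read off from the coefficients.

(c) The polynomial $Q=\partial_0P$ is stable, and $Q(0)=1$. Let
$\xi_j=1/(\sqrt k\,\omega_j)$. Then $Q(t\xi)=\prod_j(1+\alpha_jt)$ with $\alpha_j$ real,
and
\[
\sum_j\alpha_j^2=\sum_jc_{0j}^2\xi_j^2+\sum_{j\neq l}\Delta_P(0;j,l)\,\xi_j\xi_l
\leq\Bigl(\sum_j\omega_j\xi_j\Bigr)^2=k.
\]
So $\abs{Q(i\xi)}\leq e^{k/2}$. Write $Q=Q_0+x_1Q_1$, with $Q_1=\partial_1Q$. When the
other variables lie in the upper half-plane and $Q_1\neq0$, stability gives
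$\Ima(Q_0/Q_1)\geq0$. Thus $\abs{Q(i\xi)}\geq\xi_1\abs{Q_1(i\xi)}$. Repeating this for
each variable, we get $\abs{Q(i\xi)}\geq\xi_1\cdots\xi_k\abs{c_{01\dots k}}$.

(d) By (b), we can assume that $c_{03}=0$. Passing to $\varepsilon P(x/\varepsilon)$,
we can assume that $\varepsilon=1$. Then (a) gives $\abs{c_{jl}}\leq4$ and
$\abs{c_{0jl}}\leq2$ for distinct $j,l\in\{1,2,3\}$. So in
\[
-iP(i,t,t,t)=1+q_1t+q_2t^2+q_3t^3=\prod_{j=1}^3(1+\alpha_jt)
\]
we have $\abs{q_1},\abs{q_2}\leq C$. This polynomial has no zeros with $\Ima t>0$, so
all $\Ima\alpha_j\leq0$. Therefore
\[
\sum\abs{\alpha_j}^2=\Real\sum\alpha_j^2+2\sum(\Ima\alpha_j)^2
\leq\abs{q_1^2-2q_2}+2\abs{q_1}^2\leq C.
\]
It follows that $q_3=c_{0123}-ic_{123}$ is bounded, and hence so is
$\Delta_P(1;2,3)$.
\end{proof}

We return to the ring, with $n\geq3$. Put $T_n(y)=Z_n(iy)$, which is an even, real
trigonometric polynomial. \emph{From here through Proposition~\ref{P5.1}, $y$ is a
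fixed real zero of $T_n$.} No constant will depend on $n$ or $y$. For a function $G$
of the spins, let
\[
L(G)=\sum_\sigma G(\sigma)\,e^{H_n(\sigma)+iy\sum_u\sigma_u}.
\]
Then $L(1)=0$ and, by rotation invariance, $L(i\sigma_u)=T_n'(y)/n$ for every $u$. The
following is known (compare \cite{SS}), and we include the short proof.

\begin{lemma} \label{L3.2} $T_n'(y)\neq0$.
\end{lemma}

\begin{proof} Consider a ferromagnet whose graph of nonzero couplings is connected,
in fields with all $\Real h_v\geq0$ and with $\Real h_u>0$ for some $u$. We claim that
its partition function is nonzero. Write it as $e^{h_u}Z_++e^{-h_u}Z_-$, according to
the value of $\sigma_u$. Fixing $\sigma_u=1$ adds a positive field at some site in each
remaining component, so $Z_+\neq0$ by induction on the number of sites. The Lee--Yang
theorem gives $\abs{Z_-}\leq\abs{Z_+}$ when all $\Real h_v>0$, and this persists for
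$\Real h_v\geq0$ by continuity. The claim follows.

Now $L(\sigma_0)=L(1+\sigma_0)$ is $2e^{iy}$ times the partition function of the sites
$v\neq0$ in the fields $iy+J(d(0,v))$. Since $J(1)>0$, the claim applies.
\end{proof}

For any sites $u_1,\dots,u_k$, with repetitions allowed, we can thus define
\[
f(u_1,\dots,u_k)=\frac{L(i\sigma_{u_1}\cdots i\sigma_{u_k})}{L(i\sigma_0)}.
\]
These numbers are the partial derivatives at the origin of
\[
\Psi(x)=L\bigl(e^{i\sum_ux_u\sigma_u}\bigr)\big/L(i\sigma_0),
\]
which lies in $\calL$ by (F1) and (F2). In particular, they are real. By (F1), for
every tuple $(u_j)$, the multiaffine polynomial with coefficients
$c_I=f((u_j)_{j\in I})$ is normalized. So Lemma~\ref{L3.1} applies to $f$ and to
\[
\Delta(u;v,w)=f(u,v)f(u,w)-f(u,v,w)\geq0.
\]
The quantity that controls everything below is
\[
W(r)=\max\{\Delta(u;v,w)^{1/2}\mid d(u,v)\leq r,\ w\text{ arbitrary}\}.
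\]
Since $\sigma_v^2=1$, we have $\Delta(u;u,w)=1$ and $\Delta(u;v,v)=f(u,v)^2+1$. Hence
$W$ is nondecreasing, $W(0)=1$, and $\abs{f(u,v)}\leq W(d(u,v))$.

Lemma~\ref{L3.1}(a) yields
\begin{align}
\abs{f(u,v)}&\leq\Delta(u;v,w)^{1/2}+\Delta(v;u,w)^{1/2}, \label{3.1}\\
\abs{f(u,w)-f(v,w)}&\leq\abs{f(u,v)}+2\Delta(u;v,w)^{1/2}\leq3W(d(u,v)). \label{3.2}
\end{align}
For a nonempty set $S$ of sites, let
\[
D_S(u,v)=\max\Bigl\{\abs{f(u,v)},\ \max_{w\in S}\Delta(u;v,w)^{1/2}\Bigr\}
\leq W(d(u,v)).
\]
Up to constants, this behaves like a distance. Indeed,
\[
\Delta(v;u,w)-\Delta(u;v,w)=f(u,v)\,[f(v,w)-f(u,w)],
\]
so \eqref{3.2} gives
\begin{equation} \label{3.3}
D_S(v,u)\leq2D_S(u,v).
\end{equation}
Lemma~\ref{L3.1}(d), applied to the tuples $(b,u,v,w)$ with $w\in S$, gives
\begin{equation} \label{3.4}
D_S(u,v)\leq C\max\{D_S(b,u),D_S(b,v)\}\qquad\text{if }u\in S.
\end{equation}
Here $u\in S$ is used to bound $\Delta(b;u,v)$ by $D_S(b,v)^2$. Taking $S$ to be the
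whole ring and $b$ a midpoint, we see that
\begin{equation} \label{3.5}
W(2r)\leq CW(r).
\end{equation}

\begin{corollary} \label{C3.3} Let $\omega_u=W(d(0,u))$. For all $k\geq1$,
\[
\abs{f(u_1,\dots,u_k)}\leq(Ck)^{k/2}\,\omega_{u_1}\cdots\omega_{u_k}.
\]
\end{corollary}

\begin{proof} We can assume that $u_1$ is nearest to $0$. Then
$W(d(u_1,u_j))\leq C\omega_{u_j}$, by \eqref{3.5}. Since $\Delta(u_1;u_j,u_l)$ is
symmetric in $u_j$ and $u_l$, it is at most $W(d(u_1,u_j))\,W(d(u_1,u_l))$. Now use
Lemma~\ref{L3.1}(c), with $u_1$ as the distinguished site, and $\omega_{u_1}\geq1$.
\end{proof}

\bigskip
\section{Growth of the Correlations} \label{s4}

The strength of the couplings has played no role so far. It enters through the fact
that the Lee--Yang theorem still holds after part of the interaction has been
subtracted. The next result may be viewed as a quantitative analog, for many bonds at
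once, of Gallai's lemma for roots of the matching polynomial, due to Ku--Chen
\cite{KC}. The point is that its constant does not depend on the ratio of the two
scales.

\begin{proposition} \label{P4.1} For integers $1\leq r\leq n/2$ and
$0\leq\ell\leq r$,
\begin{equation} \label{4.1}
rJ(r)\,W(r)^2\leq C\Bigl(rJ(r)\,W(\ell)^2+\frac1{\ell+1}\Bigr).
\end{equation}
\end{proposition}

\begin{proof} Write $W=W(r)$ and $U=W(\ell)$. Let $\tau\geq1$ be a large absolute
constant, to be fixed at the end; the constants $C$ in this proof do not depend on it.
Put $t=\tau/W^2$. It suffices to derive a contradiction from the two assumptions
\begin{equation} \label{4.2}
2t\leq(\ell+1)(r+1)J(r),\qquad U\leq W/\tau^2,
\end{equation}
because the failure of either one implies \eqref{4.1}. Set $\kappa=tUW$. Then
$\kappa\leq1/\tau$ and $U\leq\kappa W$.

Let $B$ be any arc of $r+1$ consecutive sites, and let $A\subset B$ be any arc of
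$\ell+1$ consecutive sites. Let $a\in A$ and $b,b'\in B$ be independent and uniformly
distributed.

\smallskip
{\it Step 1.} We claim that for every site $w$,
\begin{equation} \label{4.3}
\bbE\,\Delta(a;b,w)\leq CW^2/\tau.
\end{equation}
Let $\partial_A=\abs{A}^{-1}\sum_{u\in A}\partial_u$, and define $\partial_B$ in the same
way. The function $\Psi$ is a finite sum of exponentials, indexed by $\sigma$, and
$e^{t\partial_A\partial_B}$ multiplies each term by
\[
\exp\Bigl(-\frac{t}{\abs{A}\abs{B}}\sum_{u\in A,\,v\in B}\sigma_u\sigma_v\Bigr).
\]
Apart from a constant factor, this lowers the coupling of each pair in $B$ by at most
$2t/(\abs{A}\abs{B})\leq J(r)$, and leaves the other couplings alone. All couplings
remain nonnegative, so $\Psi_t=e^{t\partial_A\partial_B}\Psi$ belongs to $\calL$.

Restrict $\Psi_t$ to the directions $\partial_A$ and $\partial_w$, and take the
multiaffine part in these two variables. By (F1) and (F3),
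\[
(\partial_A\Psi_t)(\partial_w\Psi_t)\geq\Psi_t\,\partial_A\partial_w\Psi_t
\qquad\text{at }x=0.
\]
Fix $a_0\in A$, and let $F=f(a_0,w)$ and $\tilde\partial=\partial_w-F$. Subtracting
$F\Psi_t\,\partial_A\Psi_t$ from both sides gives
\begin{equation} \label{4.4}
(\partial_A\Psi_t)(\tilde\partial\Psi_t)\geq\Psi_t\,\partial_A\tilde\partial\Psi_t
\qquad\text{at }x=0.
\end{equation}

To expand this in powers of $t$, put
\[
g_{j,k}=\partial_A^j\partial_B^k\Psi(0),\qquad
\tilde g_{j,k}=\partial_A^j\partial_B^k\tilde\partial\Psi(0).
\]
We have $g_{0,0}=0$ and $g_{1,0}=\tilde g_{0,0}=1$. By \eqref{3.2},
$\abs{f(a,w)-F}\leq3U$, so $\abs{\tilde g_{1,0}}\leq3U$.

For $j\geq1$, the number $g_{j,k}$ is an average of values
$f(a_1,\dots,a_j,b_1,\dots,b_k)$. Apply Lemma~\ref{L3.1}(c) with $a_1$ distinguished,
giving weight $U$ to $a_2,\dots,a_j$ and weight $W$ to $b_1,\dots,b_k$. For
$\tilde g_{j,k}$, append $w$ to the tuple, apply Lemma~\ref{L3.1}(b) to its variable,
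and give it weight $3W$. The hypotheses on $\Delta$ hold because the third site in the
definition of $W(\cdot)$ is arbitrary. We obtain
\begin{align*}
\abs{g_{j,k}}&\leq(e(j+k))^{(j+k)/2}\,U^{j-1}W^k,\\
\abs{\tilde g_{j,k}}&\leq3(e(j+k))^{(j+k)/2}\,U^{j-1}W^{k+1}.
\end{align*}
Note that $(e(2k+1))^{k+1/2}/k!\leq C^{k+1}$. So for $\tau$ large, with absolute implied
constants,
\begin{align*}
\Psi_t(0)&=\sum_{k\geq1}\frac{t^k}{k!}\,g_{k,k}=O(tW),\\
\partial_A\Psi_t(0)&=\sum_{k\geq0}\frac{t^k}{k!}\,g_{k+1,k}=1+O(\kappa)\geq\tfrac12,\\
\tilde\partial\Psi_t(0)&=\sum_{k\geq0}\frac{t^k}{k!}\,\tilde g_{k,k}
 =1+t\tilde g_{1,1}+O(\kappa tW^2),\\
\partial_A\tilde\partial\Psi_t(0)&=\sum_{k\geq0}\frac{t^k}{k!}\,\tilde g_{k+1,k}
 =O(U+\kappa W)=O(\kappa W).
\end{align*}
Thus \eqref{4.4} gives $-\tilde g_{1,1}\leq t^{-1}+C\kappa W^2\leq CW^2/\tau$. Since
\[
\bbE\,\Delta(a;b,w)=\bbE\bigl[f(a,b)(f(a,w)-F)\bigr]-\tilde g_{1,1}
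\leq3UW-\tilde g_{1,1},
\]
the claim \eqref{4.3} follows.

\smallskip
{\it Step 2.} We can cover $B$ by at most $2\abs{B}/\abs{A}$ subarcs of $\ell+1$ sites.
As $\Delta\geq0$, \eqref{4.3} implies that $\bbE\,\Delta(b;b',w)\leq CW^2/\tau$ for every
$w$. By \eqref{3.1},
\[
f(a,b)^2\leq2\Delta(a;b,b')+2\Delta(b;b',a).
\]
Condition on $b'$ in the first term and on $a$ in the second. This shows that
$\bbE\,f(a,b)^2\leq CW^2/\tau$. Together with \eqref{4.3}, it gives
\begin{equation} \label{4.5}
\bbE\,D_S(a,b)^2\leq CW^2/\tau\qquad\text{whenever }\abs{S}\leq3.
\end{equation}

\smallskip
{\it Step 3.} Choose $u,v,w$ with $d(u,v)\leq r$ and $\Delta(u;v,w)=W^2$. Let
$S=\{u,v,w\}$. Take $B$ to contain $u$ and $v$, and take $A$ to contain $u$. By
\eqref{3.4},
\[
D_S(u,b)\leq C\max\{D_S(a,u),D_S(a,b)\}\leq C\,(U+D_S(a,b)).
\]
So $\bbE\,D_S(u,b)^2\leq CW^2/\tau$, by \eqref{4.2} and \eqref{4.5}. Taking $A$ to
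contain $v$ instead, we get the same bound for $D_S(v,b)$. By \eqref{3.4} and
\eqref{3.3},
\[
W^2\leq D_S(u,v)^2\leq C\,\bbE\bigl[D_S(u,b)^2+D_S(v,b)^2\bigr]\leq CW^2/\tau.
\]
For $\tau$ large enough, this is the desired contradiction.
\end{proof}

\begin{corollary} \label{C4.2} There is an absolute constant $\nu$ such that
\begin{equation} \label{4.6}
W(r)^2\leq C_J\,r^{\nu}\qquad\text{for }r\geq1.
\end{equation}
There is also a $\gamma>0$, depending only on $s$, such that
\begin{equation} \label{4.7}
rJ(r)\,W(r)^2\leq C_J\,r^{-\gamma}\qquad\text{for }1\leq r\leq n/2.
\end{equation}
\end{corollary}

\begin{proof} The case $r=1$, $\ell=0$ of \eqref{4.1} says that
$W(1)^2\leq C(1+1/J(1))$. Then \eqref{3.5} gives \eqref{4.6}. Using this in
\eqref{4.1}, we get
\[
rJ(r)\,W(r)^2\leq C_J\,(r^{1-s}\ell^{\nu}+\ell^{-1})\qquad\text{for }1\leq\ell\leq r.
\]
Take $\gamma=\min\{1,(s-1)/(\nu+1)\}$ and $\ell=\lfloor r^\gamma\rfloor$.
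\end{proof}

\bigskip
\section{Proof of Theorem~2} \label{s5}

If the site $0$ is deleted, the remaining sites, in their cyclic order, form a ring
of length $n-1$. The distance between $u$ and $v$ drops by one when
$d(u,v)=d(u,0)+d(0,v)$, and otherwise it does not change. Hence $H_{n-1}=H_n+V$, where
$V=\sum_{\{u,v\}}K_{uv}\sigma_u\sigma_v$ and, with $d=d(u,v)$,
\[
K_{uv}=\begin{cases}
-J(d)&\text{if }0\in\{u,v\},\\
J(d-1)-J(d)&\text{if }0\notin\{u,v\}\text{ and }d=d(u,0)+d(0,v),\\
0&\text{otherwise.}
\end{cases}
\]
For each $d$, there are at most $2$ pairs of the first kind and at most $d-1$ of the
second. In both cases $u$ and $v$ lie within distance $d$ of $0$. Since $J$ is
nonincreasing, the differences telescope, and
\[
\sum_{r<d(u,v)\leq2r}\abs{K_{uv}}\leq4rJ(r).
\]
For these pairs, $\omega_u\omega_v\leq W(2r)^2\leq CW(r)^2$. Summing \eqref{4.7} over
$r=R,2R,4R,\dots$, we obtain
\begin{equation} \label{5.1}
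\sum_{d(u,v)>R}\abs{K_{uv}}\leq\sum_{d(u,v)>R}\abs{K_{uv}}\,\omega_u\omega_v
\leq\varepsilon(R)
\end{equation}
for integers $R\geq1$, with $\varepsilon(R)=C_JR^{-\gamma}$. In particular,
$\sum\abs{K_{uv}}\leq C_J$.

\begin{proposition} \label{P5.1} At every real zero $y$ of $T_n$,
\[
\abs{T_{n-1}(y)}+\frac{\abs{T_{n-1}'(y)}}{n-1}\leq C_J\,\frac{\abs{T_n'(y)}}{n}.
\]
\end{proposition}

\begin{proof} Summing over $\sigma_0$, we find
\[
2T_{n-1}(y)=L(e^{-iy\sigma_0+V}),\qquad
\frac{2T_{n-1}'(y)}{n-1}=L(i\sigma_1e^{-iy\sigma_0+V}).
\]
Write $V=V_1+V_2$, where $V_1$ contains the pairs with $d(u,v)\leq R$. Both expressions
above have the form $L(Ge^{V_2})$, where $\abs{G}\leq C_J$ and $G$ depends only on the
spins within distance $R$ of $0$. So with $M=2R+1$, the function $G$ is a combination of
at most $2^M$ monomials in those spins, with coefficients bounded by $C_J$.

Expand $e^{V_2}$ in its power series. By Corollary~\ref{C3.3} and \eqref{5.1},
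\[
\frac{\abs{L(Ge^{V_2})}}{\abs{L(i\sigma_0)}}
\leq C_J\,(2W(R))^M\sum_{k=0}^\infty\frac{(C(2k+M))^{k+M/2}}{k!}\,\varepsilon(R)^k.
\]
Since $(2k+M)^k/k!\leq e^{2k+M}$, the series converges as soon as
$Ce^2\varepsilon(R)<1$. Fix such an $R$, which depends only on $J$. By \eqref{4.6}, the
right side is then at most $C_J$.
\end{proof}

Now let $y$ vary in the upper half-plane and put $h=-iy$, so that $\Real h>0$ and
$T_n(y)=Z_n(h)$. Define
\[
m_n=\frac{Z_n'(h)}{nZ_n(h)},\qquad\lambda_n=\frac{Z_{n-1}(h)}{Z_n(h)}.
\]
Let $y_1,\dots,y_n$ be the zeros of $T_n$ in $[0,\pi)$. They are simple by
Lemma~\ref{L3.2}. Since $T_n$ is a multiple of $\prod_j\sin(y-y_j)$,
\begin{equation} \label{5.2}
-im_n=\frac{T_n'(y)}{nT_n(y)}=\frac1n\sum_{j=1}^n\cot(y-y_j).
\end{equation}
Consider the two functions
\[
\lambda_n=\frac{T_{n-1}(y)}{T_n(y)},\qquad
-im_{n-1}\lambda_n=\frac{T_{n-1}'(y)}{(n-1)T_n(y)}.
\]
Each changes sign under $y\mapsto y+\pi$ and tends to $0$ as $\abs{\Ima y}\to\infty$. By
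Liouville's theorem and Proposition~\ref{P5.1}, each has the form
\begin{equation} \label{5.3}
\sum_{j=1}^n\frac{r_j}{\sin(y-y_j)},\qquad r_j\in\bbR,\quad\abs{r_j}\leq\frac{C_J}{n}.
\end{equation}
For $y=\xi+i\eta$ with $\eta>0$, we have
\[
\Bigl|\Ima\frac1{\sin y}\Bigr|=\frac{\abs{\cos\xi}\sinh\eta}{\abs{\sin y}^2}
\leq\frac{\cosh\eta\,\sinh\eta}{\abs{\sin y}^2}=-\Ima\cot y.
\]
Comparing \eqref{5.2} and \eqref{5.3}, we conclude that
\begin{equation} \label{5.4}
\abs{\Ima\lambda_n}+\abs{\Real(m_{n-1}\lambda_n)}\leq C_J\Real m_n.
\end{equation}

It remains to let $n\to\infty$. Weak convergence of the zero counting measures gives
$m_n\to m$. We claim that $\lambda_n\to\lambda=e^{-p}$.

For real $h>0$, the number $2\lambda_n$ is the expectation of $e^{-h\sigma_0+V}$ in the
Gibbs measure of the ring of length $n$. A translation invariant ferromagnet with
summable pair interaction has a unique Gibbs state in a nonzero field \cite{Ru,LML}, so
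the expectations of local functions converge. Label the ring by the integers in
$(-n/2,n/2]$. For fixed $R$ and large $n$, the local function $V_1$ does not depend on
$n$, while $\abs{V_2}\leq\varepsilon(R)$. Hence $\lambda_n(h)$ has a positive limit.
This limit must be $e^{-p(h)}$, because $n^{-1}\log Z_n(h)\to p(h)$. By \eqref{5.3}, the
$\lambda_n$ are locally uniformly bounded on $\Real h>0$, so Vitali's theorem proves the
claim.

Thus \eqref{5.4} holds for $\lambda$ and $m$. Since
$\Real(m\lambda)=\Real m\Real\lambda-\Ima m\Ima\lambda$, it follows that
\[
\abs{\Ima\lambda}\,(1+\abs{\Ima m}+\Real m)\leq(C_J+2\abs{\lambda})\Real m.
\]
By \eqref{1.2}, $\abs{\lambda}\geq\frac12e^{-\hat J-1}$ when $\Real h\leq1$. Dividing by
$\abs{\lambda}$ gives \eqref{1.4}. \qed

\bigskip
\section{Interactions That Are Not Monotone} \label{s6}

For rapidly decaying interactions, \eqref{4.6} alone is enough. Let $\nu$ be the
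absolute constant that appears there.

\begin{theorem} \label{T6.1} Theorems~1 and~2 remain true if \eqref{1.1} is replaced by
\[
J\geq0,\qquad J(1)>0,\qquad\sum_{r\geq1}r^{\nu+1}J(r)<\infty.
\]
\end{theorem}

\begin{proof} Sections~\ref{s2} and~\ref{s3} do not use monotonicity. Nor does the case
$r=1$ of Proposition~\ref{P4.1}, so \eqref{4.6} holds. Counting pairs as in
Section~\ref{s5}, we get \eqref{5.1} with
\[
\varepsilon(R)=C_J\sum_{d>R}d^{\,\nu+1}\,(J(d-1)+J(d)),
\]
which tends to $0$ as $R\to\infty$. The rest of Section~\ref{s5} needs only this and
\eqref{4.6}.
\end{proof}

\bigskip
\end{document}
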